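# Inverse Theory for the Nonlinear Magneto-Optical Response of Multilayers: Determination of the Magnetization at Every Buried Interface and Its Separation from the Bulk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what the nonlinear magneto-optical Kerr effect reveals about a multilayer with any number of interfaces. The layers are absorbing and have arbitrary permittivity tensors, so that linear magneto-optics is included to all orders. For interface sources we prove that linear and second-harmonic reflection amplitudes, taken at one laser frequency in an arbitrarily small range of directions, fix the depth and all 18 tensor elements of every interface. Given the linear constants, Kerr rotation and ellipticity alone generically fix these tensors up to one common factor. If unknown bulk sources are present as well, we find all ambiguities. They consist of one symmetric matrix per layer and never affect the 12 elements with tangential output. This holds always for two incident beams, and generically for one beam on an isotropic substrate. Hence the in-plane magnetic axis of each interface follows without calibration, and its full magnetization direction follows with two reference states. Finally, we show how noise limits the number of interfaces that can be resolved.

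## I. Introduction

The magnetic properties of a multilayer are largely decided at its interfaces, which need not be magnetized alike. Second harmonic generation (SHG) is a natural probe of them, since inversion symmetry is broken there and the magnetization induces additional elements of the nonlinear susceptibility [1,2].

Hübner and Bennemann [3] calculated the nonlinear Kerr rotation for the longitudinal and polar configurations and showed that its polarization dependence distinguishes an in-plane from a perpendicular easy axis. They concluded that the effect uniquely determines the magnetic structure of multilayers. Their calculation, however, treats one interface and two magnetization directions, and it omits linear magneto-optics and bulk sources. In a real sample all interfaces and all layers radiate into the same beam.

Later work has separated these contributions in special cases. The two interfaces of a Co film were distinguished by thickness series and gas adsorption [4], and quadrupole terms were included in the analysis of Fe/Au superlattices [5]. Sipe, Mizrahi and Stegeman [6] found a bulk term, $\gamma\nabla(\mathbf E\cdot\mathbf E)$, that cannot be told from a surface term. A corresponding difficulty occurs in films [7], while another bulk term of isotropic media can be isolated with two beams [8]. Larouche and Radisic [9] retrieved the susceptibilities of one homogeneous slab and checked invertibility numerically. Assylbekov and Zhou [10] proved uniqueness for a volume susceptibility from measurements on the boundary of a body. Very recently Lukeš *et al.* [11] fitted the surface, bulk and buried interface of one isotropic film. They tested uniqueness on synthetic data and described the general limits of such a decomposition as unclear. We know of no uniqueness proof for the interfaces of a multilayer, and of no complete list of the inseparable bulk terms.

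In this paper we supply both. We use the established idea of identifying a medium layer by layer with rapidly varying boundary fields [12]. The main new step is an analytic continuation that reverses the propagation direction of the harmonic wave independently of the fundamental waves.

Section II contains the model, the results and their derivation. Section III applies them to the magnetic structure and discusses their limits. Three appendices complete the proofs.

## II. Theory

We use units $c=\omega=\varepsilon_0=1$, with vacuum in $z<0$. The interfaces lie at $0=z_1<\dots<z_L$, and layer $l$ lies between $z_l$ and $z_{l+1}$. Layers $l<L$ are films, and layer $L$ is a semi-infinite substrate. Each layer has unit permeability and constant tensors $\varepsilon_l(\omega)$ and $\varepsilon_l(2\omega)$. We require only that $\mathrm{Im}\,\varepsilon=(\varepsilon-\varepsilon^\dagger)/2i$ be positive definite. The absorption may be arbitrarily weak.

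The second-harmonic (SH) field obeys
$$\nabla\times\nabla\times\mathbf E^{(2\omega)}-4\varepsilon(2\omega)\mathbf E^{(2\omega)}=4\mathbf P. \tag{1}$$
The source consists of a sheet at each interface and a bulk term in each layer,
$$P^{\rm sheet}_{l,i}=\delta(z-z_l)\,\chi^{(l)}_{ijk}\hat E_j\hat E_k,\qquad P_{l,i}=\Gamma^{(l)}_{ijn}E_jE_n+\Gamma^{(l)}_{ijkn}E_j\partial_kE_n . \tag{2}$$
Here $\hat E=(E_x,E_y,D_z)$ collects the continuous components of the fundamental field, and each sheet radiates as if placed in a thin vacuum gap. The bulk term covers electric-dipole, magnetic-dipole and quadrupole sources. The only symmetry assumed is $\chi_{ijk}=\chi_{ikj}$ and $\Gamma_{ijn}=\Gamma_{inj}$. Dot products involve no complex conjugation.

**Linear waves.** For frequency $w=1$ or $2$ and tangential wave vector $\mathbf q$, put $\mathbf u=(E_x,E_y)$, $\mathbf h=(H_y,-H_x)$ and $\mathbf q^\perp=(-q_y,q_x)$. Maxwell's equations become [13]
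$$\partial_z\mathbf u=i(w\mathbf h+\mathbf qE_z),\qquad \partial_z\mathbf h=i\left[w\mathbf D_\parallel-\mathbf q^\perp(\mathbf q^\perp\!\cdot\mathbf u)/w\right],\qquad D_z=-\mathbf q\cdot\mathbf h/w . \tag{3}$$
Since $E_z$ and $\mathbf D_\parallel$ are linear in $\hat E$, this is a system $\partial_z\psi=iA(\mathbf q)\psi$ for $\psi=(\mathbf u,\mathbf h)$, with $A$ polynomial in $\mathbf q$. For real $\mathbf q$, Poynting's theorem reads
$$\partial_z\,\mathrm{Re}(\mathbf u\cdot\mathbf h^*)=-w\,\mathbf E^\dagger(\mathrm{Im}\,\varepsilon)\mathbf E . \tag{4}$$

Hence $A$ has no real eigenvalue. The solutions in a homogeneous medium split into spaces $V_+$ and $V_-$, which decay and grow with $z$. The flux is a Hermitian form of signature $(2,2)$, positive on $V_+$ and negative on $V_-$, so both spaces have dimension two. They are real-analytic in $\mathbf q$.

By Eq. (4), a nonzero decaying solution of the stack has positive flux at every depth. It is therefore fixed by $\mathbf u$ at any depth. There $\mathbf h=Y\mathbf u$, with an invertible admittance $Y(\mathbf q)$ that is real-analytic for all real $\mathbf q$.

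Now let $\mathbf q=t\mathbf b$, with a real tangential unit vector $\mathbf b$. The eigenvalues $k$ of $A$ solve the Fresnel equation. Its quartic part is $(\mathbf k\cdot\mathbf k)(\mathbf k\cdot\varepsilon\mathbf k)$, where $\mathbf k=t\mathbf b+k\hat{\mathbf z}$, and this has no real zero $\mathbf k\neq0$. Thus *the ratios $k/t$ tend to nonreal limits as $|t|\to\infty$*, also for complex $t$.

**Reflected SH light.** Let $\mathbf E_1,\mathbf E_2$ be decaying fundamental fields with wave vectors $\mathbf q_1,\mathbf q_2$. Let $\mathbf F$ be a decaying field of frequency 2 and wave vector $-\mathbf q_1-\mathbf q_2$ in the stack with transposed tensors $\varepsilon^T(2\omega)$. Put $\mathbf G=\varepsilon^T(2\omega)\mathbf F$ and $\hat F=(F_x,F_y,G_z)$. By Lorentz reciprocity, the reflected SH amplitude is a known nonzero multiple of
$$\Lambda=\sum_l\chi^{(l)}(\hat F,\hat E_1,\hat E_2)\Big|_{z_l}+\sum_l\int_{z_l}^{z_{l+1}}\mathbf F\cdot\mathbf P_l(\mathbf E_1,\mathbf E_2)\,dz . \tag{5}$$
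Here $\chi(X,X',X'')=\chi_{ijk}X_iX'_jX''_k$, and $\mathbf P_l(\cdot,\cdot)$ is the symmetric bilinear form of Eq. (2). The choice of $\mathbf F$ represents the analyzer. For fixed values of $\mathbf u$ at $z=0$, $\Lambda$ is real-analytic in the wave vectors.

We consider four kinds of data, each for all polarizations:

- *Linear data* are the reflection matrices at $\omega$ and $2\omega$ on open sets of directions.
- *One-beam data* are the SH amplitudes for $\mathbf q_1=\mathbf q_2$ in an open set.
- *Two-beam data* are the amplitudes for $\mathbf q_i=t_i\mathbf b$, with $(t_1,t_2)$ in an open set, in two different planes of incidence.
- *Kerr data* are only the complex one-beam ratios $E(s\text{-SH})/E(p\text{-SH})$, that is, rotation and ellipticity.

The open sets may be arbitrarily small. The first three kinds include phases, for which interferometric methods exist [14]. We call a property *generic* if it holds outside the zero set of an analytic function of the parameters that does not vanish identically.

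**Result 1.** *Two samples with equal linear data have equal permittivities at every depth. Let $z_l$ run through the interfaces of both samples, and let $\delta$ denote the difference of their sources.*

*(a) Without bulk sources, equal one-beam data imply $\delta\chi^{(l)}=0$ for all $l$.*

*(b) With arbitrary bulk sources, the two-beam data are equal if and only if there are symmetric matrices $B_1,\dots,B_L$ such that, with $B_0=0$,*
$$\delta\chi^{(l)}_{xjk}=\delta\chi^{(l)}_{yjk}=0,\qquad \delta\chi^{(l)}_{zjk}=(B_l-B_{l-1})_{jk},\qquad \delta\mathbf P_l=\varepsilon_l(2\omega)\nabla(\hat E\cdot B_l\hat E). \tag{6}$$
*The last equality is meant on the fundamental fields of the experiment.*

*(c) If the substrate has scalar permittivities $\varepsilon_L(\omega)\ne\varepsilon_L(2\omega)$, statement (b) also holds for one-beam data, for generic film permittivities. In particular, it holds at and near every isotropic stack in which $\varepsilon_l(\omega)$, $\varepsilon_l(2\omega)$ and $\varepsilon_{l+1}(\omega)$ are pairwise different for each film.*

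**Result 2.** *Let the depths and permittivities be known, and let there be no bulk sources. For a generic sample, the Kerr data determine all tensors $\chi^{(l)}$ up to one common complex factor.*

We derive the linear statement, (a) and (b) here. Part (c) and Result 2 are proved in Appendices B and C.

**Reduction to a half-space.** By analyticity, data that agree on an open set agree for all real wave vectors, including evanescent ones. For large $|\mathbf q|$ the fields reach only the uppermost layer. Appendix A makes this precise in the following form.

> **(S)** Extend layer $l$ to a half-space $z>z_l$, keeping its sheet and its bulk source. Let $Y^0$ and $\Lambda^0$ be the admittance and amplitude of this half-space. Then $Y$ at $z_l$, given for all real $\mathbf q$, determines $Y^0$. If no source above $z_l$ contributes to $\Lambda$ and $\Lambda\equiv0$, then $\Lambda^0\equiv0$.

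**Linear data.** The reflection matrix gives $Y$ at $z=0$. Suppose the two samples agree above $z_l$. Then their admittances at $z_l$ agree, and by (S) so do those of the two half-spaces. The space $\{(\mathbf u,Y^0\mathbf u)\}$ is thus invariant under both matrices $A$, and hence under their difference.

Write the difference of the two constitutive relations as $\delta\mathbf D_\parallel=C\mathbf u+\mathbf aD_z$ and $\delta E_z=\mathbf g\cdot\mathbf u+\kappa D_z$. By Eq. (3), invariance means
$$w\,\delta\mathbf D_\parallel=Y^0\mathbf q\;\delta E_z .$$
At $\mathbf q=0$ this gives $C=0$. The first order in $\mathbf q$ gives
$$-\mathbf a\,[\mathbf q\cdot Y^0(0)\mathbf u]=Y^0(0)\mathbf q\,(\mathbf g\cdot\mathbf u).$$
As a linear map of $\mathbf q$, the left side has rank at most one. The right side has rank two unless $\mathbf g\cdot\mathbf u=0$. Hence $\mathbf g=0$, $\mathbf a=0$, and then $\kappa=0$. The permittivities of layer $l$ agree, and we proceed to the next layer.

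Since $\Lambda$ is linear in the sources, it remains to find all sources with $\Lambda\equiv0$. We drop the symbol $\delta$.

**Interface sources.** First we prove (a). By (S), the uppermost nonzero sheet satisfies $\chi(\hat F,\hat E,\hat E)=0$ on half-space fields. By Eq. (3), these are
$$\hat E=\mathbf u+x\hat{\mathbf z},\quad x=-\mathbf q\cdot Y^0(\mathbf q)\mathbf u,\qquad \hat F=\mathbf v+y\hat{\mathbf z},\quad y=\mathbf q\cdot Y^0_F(-2\mathbf q)\mathbf v,$$
with arbitrary tangential vectors $\mathbf u,\mathbf v$. We expand in $\mathbf q$ and from now on denote by $x,y$ their linear parts.

The zeroth order gives $\chi(\mathbf v,\mathbf u,\mathbf u)=0$. The first order gives
$$y\,\chi(\hat{\mathbf z},\mathbf u,\mathbf u)+2x\,\chi(\mathbf v,\hat{\mathbf z},\mathbf u)=0 .$$
This polynomial identity also holds for complex $\mathbf q$. For given $\mathbf u$, choose $\mathbf q\ne0$ with $x=0$, and then $\mathbf v$ with $y\neq0$. It follows that $\chi(\hat{\mathbf z},\mathbf u,\mathbf u)=0$, and hence $\chi(\mathbf v,\hat{\mathbf z},\mathbf u)=0$.

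The second order, divided by $x$, gives $2y\,\chi(\hat{\mathbf z},\hat{\mathbf z},\mathbf u)+x\,\chi(\mathbf v,\hat{\mathbf z},\hat{\mathbf z})=0$. The same choice removes both terms. The third order gives $\chi_{zzz}=0$. The sheet therefore vanishes, which proves (a).

**Bulk sources.** Secondly we prove (b). Let $\varphi=\hat E_1\cdot B\hat E_2$. Since $\nabla\cdot\mathbf G=0$ and the tangential wave vectors add to zero,
$$\mathbf F\cdot\varepsilon(2\omega)\nabla\varphi=\nabla\cdot(\mathbf G\varphi)=\partial_z(G_z\varphi). \tag{7}$$
For sources of the form (6), the bulk integrals in Eq. (5) therefore cancel the sheets. This proves the "if" part.

For the converse, apply (S) to the uppermost layer. Translation in $z$ maps decaying half-space solutions to decaying solutions. So $\Lambda^0=0$ remains true when the sheet and the lower limit of integration are moved to any depth. Differentiation gives
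$$\Phi\equiv\partial_z\chi(\hat F,\hat E_1,\hat E_2)-\mathbf F\cdot\mathbf P(\mathbf E_1,\mathbf E_2)=0 \tag{8}$$
on $V_+\times V_+\times V_+$. The expression $\Phi$ is trilinear in the three vectors $\psi$. It is polynomial in the three tangential wave numbers, which satisfy $t_1+t_2+t_3=0$.

We now show that Eq. (8) holds for *all* solutions. For complex $|t|>R$, with $R$ large, let $U_\pm(t)$ be the sum of the generalized eigenspaces with $\pm\mathrm{Im}(k/t)>0$. These spaces are holomorphic in $t$, because $k/t$ stays away from the real axis. For real $t$ we have $U_\sigma(t)=V_{\sigma\,\mathrm{sgn}\,t}$.

The complex domain $|t_1|,|t_2|,|t_3|>R$ is connected. Indeed, the complement of three complex lines in $\mathbb C^2$ is connected, and any path in it can be scaled outward into the domain. The real part of the domain consists of six sectors, one for each sign pattern $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ with unequal signs.

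In the sector $\sigma$, Eq. (8) says that $\Phi$ vanishes on $U_{\sigma_1}\times U_{\sigma_2}\times U_{\sigma_3}$. By continuation this is true throughout the domain. In another sector $\sigma'$, it says that $\Phi$ vanishes on
$$V_{\sigma_1\sigma_1'}\times V_{\sigma_2\sigma_2'}\times V_{\sigma_3\sigma_3'} .$$
All eight sign patterns arise in this way. Take $\sigma'=\pm\sigma$, or use $(+,-,+)(+,-,-)=(+,+,-)$ with its permutations and negatives. Each of the eight identities extends to all real $t_1,t_2$ by analyticity. Since $V_+\oplus V_-=\mathbb C^4$, we conclude that $\Phi\equiv0$.

We may thus choose $\mathbf F$ freely. Let $\mathbf s=\hat{\mathbf z}\times\mathbf b$, and take $\mathbf F$ with $\mathbf u=0$ and $\mathbf h=\mathbf s$ at some depth. By Eq. (3), $\mathbf F=\hat F=0$ and $\partial_z\hat F=2i\mathbf s$ there. Equation (8) reduces to
$$\chi(\mathbf s,\hat E_1,\hat E_2)=0 . \tag{9}$$
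For $t_1,t_2\ne0$, the vectors $\hat E_1,\hat E_2$ are arbitrary. The two planes of incidence give two independent vectors $\mathbf s$, so $\chi_{xjk}=\chi_{yjk}=0$.

Put $B_{jk}=\chi_{zjk}$. Equations (7) and (8) now give $\mathbf F\cdot[\mathbf P-\varepsilon(2\omega)\nabla\varphi]=0$. For $t_3\ne0$, the value of $\mathbf F$ at a given depth is arbitrary. Hence $\mathbf P=\varepsilon(2\omega)\nabla\varphi$.

Finally we subtract the source (6) that has this matrix $B$ in the present layer and zero elsewhere. This leaves $\Lambda$ unchanged, removes the layer and its upper sheet, and adds $B$ to the $z$ row of the next sheet. Induction over the layers completes the proof of (b).

## III. Results and Discussion

We first discuss the ambiguity (6). For an isotropic layer and $\hat E\cdot B\hat E\propto\mathbf E\cdot\mathbf E$, it is the term of Sipe *et al.* [6]. Result 1 gives the converse of their observation: apart from this term and its anisotropic generalization, no bulk source of the form (2) can imitate an interface. In particular, the elements $\chi_{yxx}$, $\chi_{yyy}$, $\chi_{yzz}$ and $\chi_{xyz}$ are never ambiguous. These are the magnetic elements in the numerators of the Kerr rotations of Ref. [3].

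As usual, $\chi^{(l)}$ is the effective sheet tensor. It includes the boundary terms of multipole densities that end at the interface [15]. How it should be divided among microscopic mechanisms is a separate question.

The dispersion condition in (c) cannot simply be dropped. Take an isotropic half-space with $\varepsilon(2\omega)=\varepsilon(\omega)$ and one beam. Then $\mathbf E\propto e^{ikz}$ and $\mathbf F\propto e^{2ikz}$. For any tensor $\chi$, define a bulk source by $\mathbf F\cdot\mathbf P=4\chi(\hat F,\hat E,\partial_z\hat E)$. Its integral in Eq. (5) equals $-\chi(\hat F,\hat E,\hat E)$ at $z=0$. In this case *every* sheet can be hidden from one beam, although not from two.

Next we turn to the magnetic structure. Consider (001) interfaces with $C_{4v}$ symmetry. As in Refs. [1,3], let each tensor depend on the magnetization direction $\mathbf m_l$ of its own interface, and expand to first order in $\mathbf m_l$. The pair $(\chi_{xzz},\chi_{yzz})$ transforms as an in-plane polar vector, and $\chi_{xyz}-\chi_{yxz}$ transforms like $m_z$. Neither has a nonmagnetic part. Therefore
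$$\mathbf n_l\equiv\left(\chi^{(l)}_{yzz},\,-\chi^{(l)}_{xzz},\,\tfrac12\big[\chi^{(l)}_{xyz}-\chi^{(l)}_{yxz}\big]\right)=\left(\xi_lm_{l,x},\;\xi_lm_{l,y},\;\eta_lm_{l,z}\right), \tag{10}$$
with complex constants $\xi_l,\eta_l$, which we take to be nonzero. Only unambiguous elements enter $\mathbf n_l$, so Result 1 determines it for every interface. This has three consequences.

1. Interface $l$ is magnetized perpendicularly if and only if $n_{l,x}=n_{l,y}=0$, and in the plane if and only if $n_{l,z}=0$. Thus the distinction made in Ref. [3] can be made for each interface separately.
2. The azimuth of each axis follows from $m_{l,y}/m_{l,x}=n_{l,y}/n_{l,x}$. The in-plane angle between any two axes is therefore obtained, modulo $\pi$, without a material constant.
3. If the sample can be saturated along $\hat{\mathbf x}$ and along $\hat{\mathbf z}$, these two states give all $\xi_l$ and $\eta_l$. Equation (10) then gives every vector $\mathbf m_l$ of any other state, including its tilt and sign. Parallel, antiparallel and canted configurations are all distinguished.

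In the setting of Result 2, the same conclusions follow from Kerr data. The common factor drops out of the first two statements. In the third it is removed by dividing by a nonzero element such as $\chi^{(1)}_{zzz}$, which has no term of first order in the magnetization.

Finitely many measurements suffice. In case (a), the $18L$ coefficients of the unknown elements in Eq. (5) are linearly independent analytic functions of direction and polarizations. Their determinant at $18L$ settings is therefore analytic and not identically zero. Hence almost any $18L$ amplitudes determine all sheets of a known stack by linear inversion. For unrestricted tensors, fewer cannot.

Uniqueness does not guarantee good conditioning. Let all layers have the same scalar indices $n$ at $\omega$ and $N$ at $2\omega$, and let $z_l=(l-1)d$. Each one-beam amplitude is then a polynomial in $\zeta=e^{i\Delta d}$, whose coefficients are the contributions of the individual sheets. Here
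$$\Delta=\frac{2\omega}{c}\left(\sqrt{N^2-\sin^2\theta}+\sqrt{n^2-\sin^2\theta}\right),$$
and $\theta$ is the angle of incidence. Let $\delta\Delta$ be the largest deviation of $\Delta$ from its value at some angle $\theta_0$, where $\zeta=\zeta_0$.

Choose $\chi^{(l)}=c_l\chi$ with $\sum_lc_l\zeta^{l-1}=(\zeta-\zeta_0)^{L-1}$. The deepest sheet equals $\chi$. Yet every amplitude is at most $(d\,\delta\Delta)^{L-1}$ times that of the sheet $\chi$ placed at the surface. Any reconstruction from these data therefore amplifies errors by at least the order $(d\,\delta\Delta)^{-(L-1)}$. For the elements $\chi^{(l)}_{yyy}$, Lagrange interpolation of the $s\to s$ amplitude at $L$ angles attains this power of $d$.

For Fe at 770 nm, Ref. [3] uses $n=2.87+3.28i$ and $N=2.12+2.50i$. This gives $\delta\Delta\approx(\omega/c)\,|1/n+1/N|\approx4\times10^{-3}\,\mathrm{nm}^{-1}$. At $d=2$ nm, each additional interface thus costs about two orders of magnitude in precision. This agrees in trend with the loss of reliability for thinner films reported in Ref. [11].

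In summary, the uniqueness asserted in Ref. [3] holds for planar absorbing multilayers in the precise form of Results 1 and 2. Bulk sources leave only the ambiguity (6), which does not affect the magnetic axes. Exactly lossless layers and rough interfaces are not covered, and our determination of tilt and sign requires reference states.

## APPENDIX A: REDUCTION TO THE UPPERMOST LAYER

We prove (S). Put $z_l=0$, and let $d$ be the thickness of layer $l$. For the substrate there is nothing to prove. We scale all wave vectors by $t\to+\infty$ along a real ray on which none of them vanishes. The remaining rays follow by continuity. We call a quantity *negligible* if it is $O(t^pe^{-ct})$ for some $p$ and some $c>0$.

Let $\mathbf E$ and $\mathbf E^0$ be the decaying solutions of the stack and of the half-space with the same $\mathbf u(0)$. We have $\mathbf u^0(z)=e^{iTz}\mathbf u(0)$ with a $2\times2$ matrix $T$. Both $T$ and $Y^0$ are algebraic functions of $t$, since $V_+$ is a spectral subspace of a polynomial matrix. The eigenvalues of $T$ satisfy $\mathrm{Im}\,k\ge ct$. Bringing $T$ to triangular form gives
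$$\|e^{iTz}\|\le(1+z\|T\|)\,e^{-ctz}.$$
Thus $\mathbf E^0$ and its derivatives are polynomially bounded in the supremum and $L^2$ norms, and they are negligible on $z>d$.

The difference $\mathbf e=\mathbf E-\mathbf E^0$ has zero tangential part at $z=0$ and satisfies
$$\nabla\times\nabla\times\mathbf e-w^2\varepsilon(z)\mathbf e=\mathbf j,\qquad \mathbf j=w^2[\varepsilon(z)-\varepsilon_l]\mathbf E^0 .$$
The source $\mathbf j$ is confined to $z>d$ and is negligible. Multiplying by $\mathbf e^\dagger$ and integrating, we obtain
$$\|\nabla\times\mathbf e\|^2-w^2\int\mathbf e^\dagger\varepsilon\mathbf e\,dz=\int\mathbf e^\dagger\mathbf j\,dz .$$
The imaginary part bounds $\|\mathbf e\|$ by a constant times $\|\mathbf j\|$. The real part then does the same for $\|\nabla\times\mathbf e\|$. Hence $\psi-\psi^0$ is negligible in $L^2$. By Eq. (3) so is its derivative, and therefore also its supremum.

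It follows that $Y-Y^0$ is negligible. So is $\Lambda-\Lambda^0$, because each integral in Eq. (5) is bounded by one supremum and two $L^2$ norms.

The amplitude $\Lambda^0$ is algebraic in $t$ as well. Its integral is given by the inverse of the Kronecker sum of the three matrices $T$, whose eigenvalues have positive imaginary parts. A nonzero algebraic function behaves as a power at infinity and cannot be negligible. Thus two half-space admittances with a negligible difference are equal for large $t$, and a negligible $\Lambda^0$ vanishes for large $t$. Analyticity extends both statements to all $t$.

## APPENDIX B: ONE BEAM WITH BULK SOURCES

We first prove Result 1(c) for the isotropic stacks named there. Consider the uppermost layer whose sources have not yet been removed, and put its top at $z=0$. Write $\varepsilon=\varepsilon_l(\omega)$ and
$$k=\sqrt{\varepsilon-t^2},\qquad K=2\sqrt{\varepsilon_l(2\omega)-t^2},\qquad \mathbf p_\pm=\pm k\mathbf b-t\hat{\mathbf z}.$$
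The decaying fundamental waves are $\mathbf e\,e^{ikz}$ with $\mathbf e=e_s\mathbf s+e_p\mathbf p_+$.

By (S), Eq. (8) holds for decaying fields. It is polynomial in $t$, $k$ and $K$. Continuation around a branch point of $K$ reverses $K$ and leaves $k$ unchanged. Hence Eq. (8) holds for all $\mathbf F$, and Eq. (9) follows with $\hat E_1=\hat E_2$ in the plane spanned by $\mathbf s$ and $k\mathbf b-\varepsilon t\hat{\mathbf z}$. These planes vary with $t$, and a quadratic form that vanishes on infinitely many planes is zero. So the tangential rows of $\chi$ vanish.

We subtract a source of the form (6), as in Sec. II. The remaining bulk source $\mathbf P'$ vanishes on every decaying plane wave. By continuation it vanishes on all plane waves with $\mathbf k\cdot\mathbf k=\varepsilon$ and $\mathbf k\cdot\mathbf e=0$. If the layer is the substrate, we are done.

In a film, reflected waves also occur. Replacing $\mathbf k$ by $-\mathbf k$ shows that the dipole part of $\mathbf P'$ is zero. The polynomial $\Gamma_{ijkn}e_jk_ke_n$ vanishes whenever $\mathbf k\cdot\mathbf e=0$, so it equals $(\mathbf C_i\cdot\mathbf e)(\mathbf k\cdot\mathbf e)$ for some vectors $\mathbf C_i$. We subtract the term $(\mathbf C_i\cdot\mathbf E)\nabla\cdot\mathbf E$, which is zero on all solutions. What remains is antisymmetric in $j,n$, and is thus a combination of the components of $\mathbf E\times\partial_k\mathbf E$. For one beam these vanish when $k=x,y$. Hence
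$$\mathbf P'=W(\mathbf E\times\partial_z\mathbf E)$$
with a constant matrix $W$. We show that $W=0$.

Let $r$ be the reflection matrix at the bottom of the film. Then
$$\mathbf E=\mathbf e\,e^{ikz}+r\mathbf e\,e^{ik(2d-z)},\qquad \mathbf E\times\partial_z\mathbf E=-2ik\,e^{2ikd}\,\mathbf e\times r\mathbf e .$$
By Appendix A, $r$ differs negligibly from the Fresnel matrix $r_0$. The latter maps $\mathbf s$ to $r_s\mathbf s$ and $\mathbf p_+$ to $r_p\mathbf p_-$, where
$$r_s=\frac{k-k'}{k+k'},\qquad r_p=\frac{\varepsilon'k-\varepsilon k'}{\varepsilon'k+\varepsilon k'},$$
and primes refer to layer $l+1$. Likewise $\int_0^d\mathbf F\,dz=i\mathbf f/K$ up to a negligible term, where $\mathbf f$ is the downward amplitude of $\mathbf F$.

All deeper sources contribute $O(t^pe^{-4td})$, whereas $|e^{2ikd}|\sim e^{-2td}$. Thus $\Lambda=0$ makes the algebraic function $\mathbf f\cdot W(\mathbf e\times r_0\mathbf e)$ negligible, and hence zero. By hypothesis we can reverse $K$ without changing $k$ or $k'$. The amplitudes $\mathbf f$ then span $\mathbb C^3$, so $W$ annihilates
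$$\mathbf e\times r_0\mathbf e=2tk\,r_pe_p^2\,\mathbf s+e_se_p\left[t(r_s-r_p)\mathbf b+k(r_s+r_p)\hat{\mathbf z}\right].$$
As $t\to\infty$, $r_s\to0$ and $r_p\to(\varepsilon'-\varepsilon)/(\varepsilon'+\varepsilon)\ne0$. The first term gives $W\mathbf s=0$ for every azimuth. The second then gives $W\hat{\mathbf z}=0$. So $W=0$, and the induction continues.

It remains to admit anisotropic films. The sources form a finite-dimensional space $X$. Let $\mathcal N\subset X$ be spanned by:

- the sources (6), with $\delta\mathbf P_l$ given identically by that formula;
- in each film, the 27 sources with one component equal to $E_j\nabla\cdot(\varepsilon\mathbf E)$ or to a component of $\mathbf E\times\partial_x\mathbf E$ or $\mathbf E\times\partial_y\mathbf E$;
- the substrate sources that vanish on single plane waves.

For all film permittivities, $\Lambda$ vanishes on $\mathcal N$. The dimension of $\mathcal N$ is constant. Indeed, only the first family has sheet parts, and the 27 film terms are always independent, as their parts symmetric and antisymmetric in $j,n$ show.

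At the isotropic stack we have shown that the kernel of $\Lambda$ equals $\mathcal N$. Some finite set of one-beam measurements therefore has a nonzero minor of order $\dim X-\dim\mathcal N$. This minor is analytic on the convex set of absorbing permittivities. Wherever it is nonzero, the kernel again equals $\mathcal N$. This proves (c).

## APPENDIX C: DETERMINATION FROM THE KERR ANGLE ALONE

At each $\mathbf q$, the $s$- and $p$-polarized SH amplitudes are quadratic forms $R_s,R_p$ in the input polarization, with six coefficients in all. Two sets of tensors $\chi,\chi'$ have equal Kerr data if $R_sR_p'=R_pR_s'$. Suppose that:

(i) $R_s$ and $R_p$ have no common factor at some $\mathbf q$.

By analyticity this is then true at almost every $\mathbf q$, and equal Kerr data imply
$$(R_s',R_p')=\lambda(\mathbf q)\,(R_s,R_p). \tag{C1}$$
Written as the vanishing of $2\times2$ minors, Eq. (C1) is a homogeneous linear system for $\chi'$, and it is solved by $\chi$. Result 2 follows if also:

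(ii) this system has rank $18L-1$.

Conditions (i) and (ii) are ensured by the nonvanishing of a resultant and of a minor. Both are analytic in the tensors and permittivities. It therefore suffices to give one example of each.

We take an isotropic stack with $\varepsilon_1(\omega)\ne\varepsilon_2(\omega)$ if $L>1$. Let the only nonzero elements be $\chi^{(1)}_{zxx}=\chi^{(1)}_{zyy}=\chi^{(1)}_{zzz}=1$. Adding a small $\chi^{(1)}_{xxz}=\chi^{(1)}_{yyz}$ gives $R_s\propto e_se_p$, while $R_p$ contains both $e_s^2$ and $e_p^2$ and no mixed term. This is an example of (i).

We show that the sample without this addition satisfies (ii). It radiates only in the channels $ss\to p$ and $pp\to p$. By Eq. (C1), the other four channels of $\chi'$ vanish. In an isotropic stack the polarizations do not mix, so (S) applies to each channel separately.

Proceeding layer by layer, the absence of $s$ output removes the tangential rows of each $\chi'^{(l)}$, by the argument on planes in Appendix B. The absence of $ps\to p$ then gives $\chi'^{(l)}(\hat{\mathbf z},\mathbf s,\,k_l\mathbf b-\varepsilon_lt\hat{\mathbf z})=0$ for all $t$ and $\mathbf b$. Only $\alpha_l=\chi'^{(l)}_{zzz}$ and $\beta_l=\chi'^{(l)}_{zxx}=\chi'^{(l)}_{zyy}$ survive. Here and below $\varepsilon_l=\varepsilon_l(\omega)$ and $k_l^2=\varepsilon_l-t^2$.

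Let $l$ be the first interface with $(\alpha_l,\beta_l)\ne0$. We compare the two remaining channels in Eq. (C1) as $t\to\infty$. The field $G_z$ and the propagation exponentials are common factors. The remaining leading terms are algebraic, so they must agree exactly:
$$\beta_l\,(k_1^2+\varepsilon_1^2t^2)=\tau^2\,(\beta_lk_l^2+\alpha_l\varepsilon_l^2t^2),\qquad \tau=\prod_{j<l}\frac{\varepsilon_j(k_j+k_{j+1})}{\varepsilon_{j+1}k_j+\varepsilon_jk_{j+1}} . \tag{C2}$$
The factor $\tau$ is the ratio of the products of the Fresnel transmission coefficients for $p$ and $s$ polarization.

For $l=1$, Eq. (C2) gives $\alpha_1=\beta_1$. After subtracting a multiple of $\chi$, we may therefore assume that the first sheet of $\chi'$ is zero.

For $l\ge2$, Eq. (C2) would make $\tau^2$ a rational function of $t$. On the physical branch, $\tau$ has a nonzero limit as $t\to\infty$. Now continue around $t^2=\varepsilon_1$, which reverses exactly those $k_j$ with $\varepsilon_j=\varepsilon_1$. Every factor of $\tau$ with one reversed root then tends to zero, and the other factors are unchanged. The factor $j=1$ has one reversed root, so $\tau\to0$ on this branch. A rational function cannot have two different limits.

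Thus no such $l$ exists, and $\chi'$ is a multiple of $\chi$. This proves (ii) and Result 2. Both examples are nonmagnetic and isotropic. Genericity therefore also holds within any connected analytic family of magnetic samples that contains them.
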